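\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{A Short Proof of the Optimality of\\ Constant Mark-Up Pricing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller with cost $q^{\eta}/\eta$ who charges $\eta$ times her cost earns the share $\eta^{-\eta/(\eta-1)}$ of the efficient surplus under every distribution of values, and no mechanism guarantees more. We give a short proof of this theorem of Bergemann, Heumann and Morris (2023). Optimality follows by taking the infimum over types in a downward incentive constraint. The argument needs no Pareto distribution, no Bayes optimal mechanism, no envelope formula and no integration. Taking the expectation of the same constraint gives their minimax theorem, and taking the supremum completes a proof that the optimal mechanism is unique.

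\medskip

\noindent\textsc{JEL Classification:} D42, D82.
\end{abstract}

\newpage

\section{Introduction}

\subsection{Motivation}

A seller who knows her cost but not her demand can judge a menu of qualities by the smallest share of the efficient surplus that it may earn. \citet{bhm23} solve this problem in the model of \citet{mr78} when cost has constant elasticity $\eta>1$. The best menu is a constant mark-up over cost, and its profit share is $\eta^{-\eta/(\eta-1)}$ whatever the demand.

The profit of this menu is a direct calculation. The substance of the theorem is that no other menu does better. The original proof obtains this from Bayesian mechanism design. It eliminates the transfers by the envelope formula and solves the seller's problem against Pareto distributions by means of virtual values. It then passes to a limit of distributions, because the critical Pareto distribution has infinite surplus.

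We show that all of these steps can be dropped. Measure the quality and the rent of each type as shares of his efficient quality and his efficient surplus. By accounting alone, the seller can beat the constant mark-up at a type only if his quality share exceeds his rent share. Incentive compatibility implies that every rent share is at least the lowest quality share. So the seller gains nothing at the types whose quality is most distorted. Each observation takes one displayed formula, and together they prove the theorem (Theorem \ref{th:main}).

The proof uses only the constraint that type $\lambda v$ does not imitate type $v$, for $\lambda>1$, and it takes the infimum of this constraint over $v$. Two further results use the same constraint. Its expectation shows that the seller's worst case is no better when she knows the distribution, and that the Pareto distribution is least favorable (Theorem \ref{th:minimax}). Its supremum shows that no other mechanism attains the optimal guarantee (Proposition \ref{prop:unique}). Theorem \ref{th:main} depends on neither.

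\subsection{Related Literature}

Theorems \ref{th:main} and \ref{th:minimax} are Theorems 1 and 2 of \citet{bhm23}, the second with an explicit error term. Our contribution is the proof.

The closest later work is \citet{bhm25}, who develop the result for procurement and also apply it to nonlinear pricing. They evaluate proportional tariffs type by type, as we do in the first half of the proof of Theorem \ref{th:main}. Their Proposition 2 includes the procurement counterpart of our uniqueness statement. They offer two arguments for optimality. One, which they describe as the shorter, is the Bayesian argument above with power distributions of cost (their Section 3.4). The other is direct: it compares an arbitrary tariff with a proportional tariff at a suitably chosen type (their Section 3.3). We share this idea. They choose the type by the slope of the ratio of payment to gross utility. This works when the tariff is concave and the ratio is somewhere decreasing, and they report that the remaining cases call for concavification and for limits at zero and infinity. We choose the type by the level of the quality share, and there are then no cases to distinguish.

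Our tools are standard. We write incentive compatibility as a subgradient inequality, as in \citet{myerson81} and \citet{rochet87}. The comparison of the two infima is a form of the mean value inequality. Scale invariance is familiar from prior-independent auctions, see \citet{ab20}. The bound on expected rent in the proof of Theorem \ref{th:minimax} is the Pareto case of the usual information rent formula, which we obtain by rescaling instead of integrating by parts.

\section{Model}

A buyer of type $v\geq 0$ obtains $vq-t$ from quality $q\geq 0$ and payment $t$. The seller obtains $t-c(q)$, where $c(q)=q^{\eta}/\eta$ and $\eta>1$. We use three constants:
\begin{equation*}
\gamma\triangleq\frac{\eta}{\eta-1},\qquad
z\triangleq\eta^{-\frac{1}{\eta-1}},\qquad
\rho\triangleq\frac{z}{\eta}=\eta^{-\frac{\eta}{\eta-1}}.
\end{equation*}
The efficient quality for type $v$ is $v^{\gamma-1}$, and the efficient surplus is
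\begin{equation*}
S(v)\triangleq\max_{q\geq 0}\{vq-c(q)\}=v^{\gamma}/\gamma.
\end{equation*}
We allow every distribution $F$ of types for which $S_F\triangleq\mathbb{E}[S(v)]$ is positive and finite.

A mechanism $M$ assigns a quality $Q(v)\geq 0$ and a payment $T(v)$ to each type, and leaves him the rent $U(v)\triangleq vQ(v)-T(v)$. Participation and incentive compatibility require that, for all $v,w\geq 0$:
\begin{equation}
U(v)\geq 0\quad\text{and}\quad U(w)\geq U(v)+(w-v)Q(v).  \label{eq:ic}
\end{equation}
We assume nothing else about $M$. The expected profit of $M$ and the Bayes optimal profit are
\begin{equation*}
\Pi_{F,M}\triangleq\mathbb{E}[T(v)-c(Q(v))]\quad\text{and}\quad
\Pi_F\triangleq\sup_M\Pi_{F,M}.
\end{equation*}
The expectation is well defined in $[-\infty,S_F]$: by \eqref{eq:ic}, $Q$ and $U$ are nondecreasing, hence measurable, and the profit from type $v$ is at most $S(v)-U(v)\leq S(v)$.

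\section{The Optimal Profit Guarantee}

\subsection{A Maxmin Problem}

The seller looks for the mechanism with the highest guaranteed share:
\begin{equation}
\max_M\ \inf_F\ \frac{\Pi_{F,M}}{S_F}.  \tag{A}\label{eq:A}
\end{equation}
Given a mechanism, define the quality share, rent share and profit share of a type $v>0$:
\begin{equation*}
x(v)\triangleq\frac{Q(v)}{v^{\gamma-1}},\qquad
u(v)\triangleq\frac{U(v)}{S(v)},\qquad
\pi(v)\triangleq\frac{T(v)-c(Q(v))}{S(v)}.
\end{equation*}
Then $vQ=\gamma xS$ and $c(Q)=(\gamma-1)x^{\eta}S$. Since profit equals $vQ-c(Q)-U$, we have:
\begin{equation}
\pi(v)=h(x(v))+x(v)-u(v),\quad\text{where}\quad h(x)\triangleq\frac{x-x^{\eta}}{\eta-1}.  \label{eq:share}
\end{equation}
The function $h$ is strictly concave on $\mathbb{R}_+$, with $h'(z)=0$ and $h(z)=\rho$. Thus $h(x)\leq\rho$, with equality only at $x=z$.

Setting $w=\lambda v$ in \eqref{eq:ic} and dividing by $S(v)$ gives, for all $v>0$ and $\lambda>1$:
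\begin{equation}
\lambda^{\gamma}u(\lambda v)\geq u(v)+\gamma(\lambda-1)x(v).  \label{eq:scale}
\end{equation}

\begin{theorem}[Optimality of the Constant Mark-Up]
\label{th:main}\quad\newline
The mechanism $M^{\ast}$ with
\begin{equation*}
Q^{\ast}(v)=(v/\eta)^{\frac{1}{\eta-1}}\quad\text{and}\quad T^{\ast}(v)=\eta\,c(Q^{\ast}(v))
\end{equation*}
satisfies $\Pi_{F,M^{\ast}}/S_F=\rho$ for every $F$, and it solves problem \eqref{eq:A}.
\end{theorem}

\begin{proof}
Offer every quality $q\geq 0$ at the price $\eta c(q)=q^{\eta}$. Type $v$ maximizes $vq-q^{\eta}$ by choosing $Q^{\ast}(v)=zv^{\gamma-1}$, so $M^{\ast}$ satisfies \eqref{eq:ic}. He pays $vQ^{\ast}(v)/\eta$ and keeps $vQ^{\ast}(v)/\gamma=zS(v)$. Hence $x\equiv u\equiv z$, and $\pi\equiv\rho$ by \eqref{eq:share}. Type $0$ contributes neither profit nor surplus, so the first claim follows.

Now take any mechanism. Let $\underline{x}$ and $\underline{u}$ be the infima of $x$ and $u$ over $v>0$. They are finite because $x,u\geq 0$. Taking the infimum over $v$ in \eqref{eq:scale} gives:
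\begin{equation*}
(\lambda^{\gamma}-1)\,\underline{u}\geq\gamma(\lambda-1)\,\underline{x}.
\end{equation*}
Dividing by $\lambda-1$ and letting $\lambda\downarrow 1$, we get $\underline{u}\geq\underline{x}$. By \eqref{eq:share}, therefore:
\begin{equation}
\pi(v)\leq h(x(v))+x(v)-\underline{x}\leq\rho+x(v)-\underline{x}.  \label{eq:bound}
\end{equation}
Hence $\inf_{v>0}\pi(v)\leq\rho$. As $\pi(v)$ is the ratio $\Pi_{F,M}/S_F$ when $F$ is a point mass at $v$, no mechanism guarantees more than $\rho$.
\end{proof}

The proof has a simple reading when some type attains $\underline{x}$. Consider the constant mark-up that supplies the share $\underline{x}$ of the efficient quality to everyone. It gives this type the same quality as the original mechanism. It gives all lower types weakly less, and so it concedes him weakly less rent. Its profit share, which is the same at all types, is therefore at least the guarantee of the original mechanism.

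The first paragraph of the proof also yields Corollaries 1 and 2 of \citet{bhm23}. The buyer receives the share $z$ of the efficient surplus under every distribution. The marginal price is $\eta c'(q)$, so the Lerner index is $(\eta-1)/\eta$.

\subsection{A Least Favorable Distribution}

Suppose next that the seller learns the distribution before she chooses the mechanism. Her worst case is then:
\begin{equation}
\inf_F\ \frac{\Pi_F}{S_F}.  \tag{B}\label{eq:B}
\end{equation}
Let $P_{\alpha,k}$ be the distribution of $\min\{Y,k\}$, where $\Pr(Y\geq y)=y^{-\alpha}$ for $y\geq 1$. We take $\alpha\geq\gamma$ and $1<k\leq\infty$, with $(\alpha,k)\neq(\gamma,\infty)$. The efficient surplus
\begin{equation*}
S_{P_{\alpha,k}}=\frac{1}{\gamma}+\int_1^k v^{\gamma-\alpha-1}dv
\end{equation*}
is finite, and it diverges as $(\alpha,k)\rightarrow(\gamma,\infty)$. Statements about the Pareto distribution with shape $\gamma$ must thus be read as limits. \citet{bhm23} use both $\alpha\rightarrow\gamma$ and $k\rightarrow\infty$, and the next result covers both.

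\begin{theorem}[Least Favorable Distribution]
\label{th:minimax}\quad\newline
For $F=P_{\alpha,k}$, we have:
\begin{equation}
\rho=\frac{\Pi_{F,M^{\ast}}}{S_F}\leq\frac{\Pi_F}{S_F}\leq\rho+\frac{\alpha-\gamma}{\gamma}+\frac{1-\rho}{\gamma S_F}.  \label{eq:pareto}
\end{equation}
Hence the value of \eqref{eq:B} is $\rho$, and it is reached in the limit $(\alpha,k)\rightarrow(\gamma,\infty)$. Against $P_{\gamma,k}$, the upper bound is attained by a mechanism that supplies the qualities of $M^{\ast}$ on $[1,k)$.
\end{theorem}

\begin{proof}
Theorem \ref{th:main} gives $\Pi_F\geq\Pi_{F,M^{\ast}}=\rho S_F$ for every $F$. For the upper bound, let $F=P_{\alpha,k}$. It suffices to consider $M$ with $\Pi_{F,M}\geq 0$, and then $\mathbb{E}[U(v)]\leq S_F<\infty$.

For $1<\lambda<k$, the event $v\geq\lambda$ has probability $\lambda^{-\alpha}$. The distribution of $v$ conditional on this event is the unconditional distribution of $\min\{\lambda v,k\}$. The two constraints in \eqref{eq:ic} thus give, in turn:
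\begin{equation*}
\lambda^{\alpha}\mathbb{E}[U(v)]\geq\mathbb{E}[U(\min\{\lambda v,k\})]\geq\mathbb{E}[U(v)]+(\lambda-1)\mathbb{E}[vQ(v)\mathbf{1}_{\lambda v\leq k}].
\end{equation*}
Subtract $\mathbb{E}[U(v)]$, divide by $\lambda-1$ and let $\lambda\downarrow 1$, as before. By monotone convergence:
\begin{equation*}
\alpha\,\mathbb{E}[U(v)]\geq\mathbb{E}[vQ(v)\mathbf{1}_{v<k}].
\end{equation*}
By \eqref{eq:share}, the profit from a type $v<k$ is at most $\rho S(v)+vQ(v)/\gamma-U(v)$. If $k$ is finite, the profit from type $k$ is at most $S(k)-U(k)$. This type has probability $k^{-\alpha}$, and $k^{-\alpha}S(k)\leq 1/\gamma$. Taking expectations:
\begin{equation*}
\Pi_{F,M}\leq\rho S_F+\frac{\alpha-\gamma}{\gamma}\,\mathbb{E}[U(v)]+\frac{1-\rho}{\gamma}.
\end{equation*}
Since $\mathbb{E}[U(v)]\leq S_F$, this proves \eqref{eq:pareto}.

For the last claim, let $\alpha=\gamma$ and adjust $M^{\ast}$ at the two ends of the support. Add the entry fee $zS(1)=z/\gamma$, so that types below $1$ stay out. Give all types $v\geq k$ the quality $k^{\gamma-1}$, at the price that leaves type $k$ the rent $zS(k)-zS(1)$. The new rent function is nonnegative and convex, and its right derivative is the new quality, so \eqref{eq:ic} holds. Relative to $M^{\ast}$, the seller gains the fee and the surplus that was lost at type $k$. The gain is
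\begin{equation*}
\frac{z}{\gamma}+k^{-\gamma}(1-\rho-z)S(k)=\frac{1-\rho}{\gamma},
\end{equation*}
which meets the bound.
\end{proof}

The case $k=\infty$ shows that the point masses in the proof of Theorem \ref{th:main} are only a convenience: $M^{\ast}$ remains optimal if $F$ must have a positive density on an interval. The case $\alpha=\gamma$ gives the exact share $\rho+(1-\rho)/(1+\gamma\ln k)$.

\subsection{Uniqueness}

Theorem \ref{th:main} looked at the types with the lowest quality share. To pin down the optimal mechanism, we also look at the types with the highest rent share.

\begin{proposition}[Unique Optimal Mechanism]
\label{prop:unique}\quad\newline
The only solution to problem \eqref{eq:A} is $M^{\ast}$.
\end{proposition}

\begin{proof}
Any solution has $\pi(v)\geq\rho$ for all $v>0$. Letting $x(v)$ approach $\underline{x}$ in \eqref{eq:bound} gives $h(\underline{x})\geq\rho$. Thus $\underline{x}=z$, and so $\underline{u}\geq z$.

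Next, \eqref{eq:share} gives $x\geq u$, and $\pi+u\leq 1$ gives $\bar{u}\triangleq\sup_{v>0}u(v)\leq 1$. Take any sequence of types with $u(v_n)\rightarrow\bar{u}$. By \eqref{eq:scale}:
\begin{equation*}
(\lambda^{\gamma}-1)\,\bar{u}\geq\gamma(\lambda-1)\limsup_n x(v_n).
\end{equation*}
Dividing by $\lambda-1$, letting $\lambda\downarrow 1$ and using $x\geq u$, we get $x(v_n)\rightarrow\bar{u}$. Then \eqref{eq:share} gives $h(\bar{u})\geq\rho$, so $\bar{u}=z$ and $u\equiv z$. Every constant sequence now qualifies as $(v_n)$, and so $x\equiv z$. The mechanism therefore agrees with $M^{\ast}$ at all $v>0$.

Finally, \eqref{eq:ic} gives $U(0)+wQ(0)\leq zS(w)$ for all $w>0$. Both terms on the left are nonnegative and $S(w)/w\rightarrow 0$ as $w\downarrow 0$, so $U(0)=Q(0)=0$.
\end{proof}

\section{Conclusion}

We derived the optimality of constant mark-up pricing from one accounting identity and one incentive constraint. The identity says that the profit share exceeds $\rho$ by at most the gap between the quality share and the rent share. The constraint says that this gap cannot be uniformly positive. The Pareto distribution is needed only for the further statement that knowing the distribution does not improve the seller's worst case.

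\end{document}
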